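\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Elliptic-Hyperelliptic Exceptional Points \\ and Double Covers of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyszkowska and Weaver found the symmetric exceptional points of the elliptic-hyperelliptic locus in genus $g>5$, together with their automorphism groups and the numbers of ovals of their symmetries. We give a short, self-contained proof of their theorem. Each exceptional point is a quotient of one of seven branched double covers of the Euclidean plane. One identity for half-turns controls which quotients occur, and the ovals are found by counting branch points along straight lines. The argument also gives the exact number of exceptional points in each genus.
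\end{abstract}
{\it Key words.} elliptic-hyperelliptic surface, triangular action, symmetry, oval.

\section{Introduction}

A compact Riemann surface is {\it elliptic-hyperelliptic} if it is a double cover of a torus. Such surfaces of genus $g$ form a locus ${\cal M}_g^1$ in moduli space. A surface $X$ is an {\it exceptional point} if its quotient by the group $G$ of all conformal automorphisms is a sphere with three branch values. An anticonformal involution of $X$ is a {\it symmetry}, and the components of its fixed set are its {\it ovals}. We call $X$ {\it symmetric} if it has a symmetry.

For $g>5$, Tyszkowska and Weaver \cite{TW} determined the group ${\cal A}$ of all conformal and anticonformal automorphisms of each symmetric exceptional point of ${\cal M}_g^1$, and the number of ovals of each symmetry. They showed that there are at most four such points in a given genus, although the number of all exceptional points is unbounded. Their proof starts from the classification of all conformal actions on elliptic-hyperelliptic surfaces in \cite{T} and a corrigendum to it. It then uses Singerman's list of non-maximal signatures \cite{S72}, his criterion for symmetry \cite{S74}, and Gromadzki's formula for ovals \cite{G}. The last of these requires centralizers to be computed both in an NEC group and in each finite group.

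The proof given here uses none of these results. We pull the double cover back from the torus to the plane, where it depends only on its branch set. The surfaces then correspond to splittings of an extension of a lattice by $\Z_2$, and there are never more than two admissible splittings. Fullness of an action becomes a statement about the isometries of a periodic set of points. No centralizer has to be computed.

The paper is arranged as follows. Section~\ref{S:plane} introduces the double covers of the plane. Section~\ref{S:exc} classifies all exceptional points of ${\cal M}_g^1$, and Section~\ref{S:pres} derives presentations. Section~\ref{S:sym} proves the main result, Theorem~\ref{T:main}. It comprises Theorem~7.2 of \cite{TW}, with one exponent corrected, and the list of full actions in Theorem~6.3 there. Actions which are not full are not needed, and we do not list them.

Several ingredients have earlier sources. Gaussian and Eisenstein ideals are used in \cite{TW}, and the description of the self-conjugate ones amounts to the classical description of reflexible torus maps \cite[Ch.~8]{CM}. The sequences of vertices along mirrors of torus maps are studied by Meleko\u{g}lu and Singerman \cite{MS}. Counting the ovals of a double cover by arcs between real branch points is the familiar method for curves $y^2=f(x)$. Related work includes Sherk's maps of type $\{6,6\}$ \cite{Sh} and the classification of double covers of Platonic and dihedral hypermaps in \cite{BBC}.

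\section{Double covers of the plane}\label{S:plane}

Throughout, $g>5$. We take three classical facts for granted.
\begin{itemize}
\item A surface with two distinct conformal involutions having quotients of genus $1$ has genus at most $5$. This is a case of the Castelnuovo--Severi inequality \cite{A}.
\item A cocompact discrete group of orientation-preserving isometries of $\C$ is a lattice, or has signature $[2,2,2,2]$, or is conjugate by a similarity to one of the triangle groups
$$\Delta_t=\{z\mapsto \zeta^jz+b : j\in\Z,\ b\in R\},\qquad \zeta=e^{2\pi i/t},\quad R=\Z[\zeta],$$
where $t=3,4,6$ \cite[Ch.~4]{CM}.
\item These rings $R$ are principal ideal domains.
\end{itemize}
We identify a lattice with its group of translations.

Let $\Sigma\subset\C$ be non-empty, closed and discrete. Small loops about its points form a basis of $H_1(\C\setminus\Sigma)$, so there is a unique double cover $Y\to\C$ with branch set $\Sigma$. Let $\rho$ be its covering involution. By uniqueness, each isometry preserving $\Sigma$ has two lifts to $Y$, and they commute with $\rho$. For a group $H$ of such isometries, $\widehat H$ denotes the group of all lifts.

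Let $L$ be a lattice preserving $\Sigma$. A {\it complement over $L$} is a subgroup $N\le\widehat L$ which projects isomorphically onto $L$. For such $N$ we have $\widehat L=N\times\langle\rho\rangle$, and $Y/N$ is a double cover of $\C/L$ whose genus is given by $2g-2=|\Sigma/L|$.

\begin{lema}\label{L:lift}
Every $X\in{\cal M}_g^1$ has the form $Y/N$. Every conformal or anticonformal isomorphism $Y/N\to Y'/N'$ is induced by a map $Y\to Y'$ which conjugates $N$ to $N'$ and covers a similarity taking $\Sigma$ to $\Sigma'$. In particular, if $S$ is the group of isometries preserving $\Sigma$, then ${\cal A}$ is the normalizer of $N$ in $\widehat S$, taken modulo $N$.
\end{lema}

\begin{proof}
Given a double cover $X\to E=\C/L$, let $Y=\C\times_E X$, and let $N$ be $L$ acting on the first factor. An isomorphism respects the unique involution with quotient of genus $1$. It therefore descends to the tori and lifts to a similarity of $\C$. The isomorphism and the similarity together give the map of fibre products. Finally, a similarity which normalizes a lattice is an isometry.
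\end{proof}

\begin{lema}\label{L:half}
Suppose that the half-turn about $p$ and the translation by $b$ preserve $\Sigma$, and let $h$ and $u$ be lifts of them. If $p$ and $p+b/2$ are both in $\Sigma$, or both outside it, then $huh^{-1}=u^{-1}$. Otherwise $huh^{-1}=u^{-1}\rho$.
\end{lema}

\begin{proof}
If $p\in\Sigma$, then $h$ is $\xi\mapsto\pm i\xi$ in a local coordinate with $\xi^2=z-p$, so $h^2=\rho$. If $p\notin\Sigma$, then $h$ or $h\rho$ fixes the points over $p$, so $h^2=1$. The same applies to $uh$, which lifts the half-turn about $p+b/2$. Now use $(uh)^2=u(huh^{-1})h^2$.
\end{proof}

For $t=4,6$, the group $\Delta=\Delta_t$ is the rotation subgroup of the group generated by the reflections in the sides of the triangle with vertices
$$p_1=\tfrac12,\qquad p_2=\tfrac2t(1+\zeta),\qquad p_3=0.$$
The orders of the vertices are $(m_1,m_2,m_3)=(2,4,4)$ and $(2,3,6)$, respectively. The reflections in the sides opposite $p_1,p_2,p_3$ are
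$$s_1(z)=\zeta\bar z,\qquad s_2(z)=\bar z,\qquad s_3(z)=1-\bar z.$$
The half-turns in $\Delta$ are those with centre in $\frac12R$. When $\Sigma$ is a union of orbits of vertices, we put $e_j=1$ if $p_j\in\Sigma$ and $e_j=0$ otherwise, and we write
$$e=(e_1,e_2,e_3),\qquad d=|\Sigma/R|=\sum_j e_jt/m_j,\qquad \Sigma_0=\Sigma\cap\tfrac12R.$$

\section{Exceptional points}\label{S:exc}

Call a complement {\it normal} if it is a normal subgroup of $\widehat\Delta$.

\begin{lema}\label{L:compl}
Let $t=4$ or $6$, let $\Sigma$ be a union of orbits of vertices, and let $L=\lambda R$ be a non-zero ideal. There is a normal complement over $L$ if and only if
\begin{equation}\label{E:star}
\Sigma_0+\tfrac12L=\Sigma_0 .
\end{equation}
In that case there are exactly two if $t=4$, and exactly one if $t=6$. Each is the normal closure of a lift of $\lambda$.
\end{lema}

\begin{proof}
A lifted half-turn normalizes a complement exactly when it inverts each element of it. So (\ref{E:star}) is necessary, by Lemma~\ref{L:half}.

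Assume (\ref{E:star}). Then every lifted half-turn in $\widehat\Delta$ acts on $\widehat L$ by inversion. Hence $\widehat L$ is abelian, and all its subgroups are normalized by the lifted half-turns and by their products, which include $\widehat R$. A complement is therefore normal as soon as it is normalized by one lift $r$ of a rotation in $\Delta$ of order $4$ (if $t=4$) or $3$ (if $t=6$).

Let $t=4$. For either lift $\ell$ of $\lambda$, the group $\langle\ell,r\ell r^{-1}\rangle$ is a complement. It is normalized by $r$, since $r^2$ inverts $\ell$. Any normal complement contains exactly one lift of $\lambda$, so it is one of these two groups.

Let $t=6$. The formula
\begin{equation}\label{E:nu}
\nu(u)=u\cdot rur^{-1}\cdot r^2ur^{-2}
\end{equation}
defines a homomorphism $\widehat L\to\langle\rho\rangle$ with $\nu(\rho)=\rho$. Its kernel is a complement normalized by $r$. If $N$ is any such complement, then $\nu(N)\subset N\cap\langle\rho\rangle=1$, so $N=\ker\nu$.

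The last assertion holds because the vectors $\zeta^j\lambda$ generate $L$.
\end{proof}

\begin{table}[ht]
\caption{The seven branch sets, labelled as in \cite{T,TW}}\label{Ta:seven}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
Case & $t$ & $e$ & $d$ & Signature\\ \hline
4.4 & 4 & $(0,0,1)$ & 1 & $[2,4,8]$\\
4.5 & 4 & $(1,0,1)$ & 3 & $[4,4,8]$\\
6.2 & 6 & $(0,1,0)$ & 2 & $[2,6,6]$\\
6.3 & 6 & $(0,0,1)$ & 1 & $[2,3,12]$\\
6.5 & 6 & $(1,0,0)$ & 3 & $[4,3,6]$\\
6.6 & 6 & $(1,1,0)$ & 5 & $[4,6,6]$\\
6.8 & 6 & $(1,1,1)$ & 6 & $[4,6,12]$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{T:class}
The exceptional points of ${\cal M}_g^1$ are, without repetition, the surfaces $Y/N$ obtained by choosing
\begin{enumerate}
\item a branch set $\Sigma$ from Table~\ref{Ta:seven};
\item an ideal $L=\lambda R$ with $d|\lambda|^2=2g-2$, where $\lambda\in2R$ if $d$ is odd;
\item a normal complement $N$ over $L$ (two choices if $t=4$, one if $t=6$).
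\end{enumerate}
In each case $S=\langle s_1,s_2,s_3\rangle$, and $G=\widehat\Delta/N$ acts with the signature shown.
\end{thm}

\begin{proof}
Let $X=Y/N$ be exceptional. Let $\Delta$ be the group of orientation-preserving isometries of $\C$ whose lifts normalize $N$, so that $X/G=\C/\Delta$. The branch values of $X\to X/G$ are the images of the rotation centres of $\Delta$ and of the points of $\Sigma$. There are only three, so we may assume $\Delta=\Delta_t$, and $\Sigma$ consists of rotation centres. As $L$ is normal in $\Delta$, it is an ideal of $R$.

We first exclude the cases missing from the table. In each we find a half-turn outside $\Delta$ whose lifts normalize $N$, contrary to the definition of $\Delta$.

Suppose $t=3$. Of the three orbits of centres, two are both inside or both outside $\Sigma$. The half-turn about a point $p$ of the third orbit interchanges these two, and so preserves $\Sigma$. Let $r$ lift a rotation of order $3$ about $p$. As in the proof of Lemma~\ref{L:compl}, $N$ is the kernel of (\ref{E:nu}). A lift of the half-turn commutes with $r$ up to $\rho$, so it normalizes this kernel.

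Suppose $t=4$ and $e_2=e_3$, or $t=6$ and $e=(1,0,1)$ or $(0,1,1)$. We claim that $\Sigma+\frac12L=\Sigma$. In the first two cases this is (\ref{E:star}), since $\Sigma=\Sigma_0$. In the third, $\Sigma_0=R$, so (\ref{E:star}) gives $\frac12L\subset R$. By Lemma~\ref{L:half}, the lifts of {\it every} half-turn preserving $\Sigma$ now normalize $N$. In the three cases we may take $z\mapsto p_2-z$, $z\mapsto p_1-z$ and $z\mapsto p_2-z$, respectively.

If $t=4$ and $e_2\ne e_3$, the map $z\mapsto p_2-z$ lets us assume $e_3=1$. This leaves Table~\ref{Ta:seven}. There, if $d$ is even, $\Sigma_0$ is $\emptyset$ or $\frac12R$, and (\ref{E:star}) always holds. If $d$ is odd, $\Sigma_0/R$ consists of one or three elements of the four-group $\frac12R/R$, and (\ref{E:star}) says that $L\subset2R$. So $X$ is on the list, and by Lemma~\ref{L:compl} all the listed surfaces exist.

Next we show that, for each of the seven sets, the orientation-preserving part of $S$ is $\Delta$. It is a discrete group containing $\Delta$, so it is $R'\rtimes\langle\zeta\rangle$ for some fractional ideal $R'\supset R$. The index $[R':R]$ is the norm of an element of $R$. It divides $d$, because $R'$ acts freely on $\Sigma$. Now $3$ is not a Gaussian norm, and $2,5,6$ are not Eisenstein norms. So $R'\neq R$ forces $t=6$, $[R':R]=3$ and $d\in\{3,6\}$. Then $p_2\in R'$ and $p_1\in\Sigma$, so $p_1+p_2\in\Sigma$. This is false, since $p_1+p_2$ is not a vertex of the tiling. Thus $R'=R$ and $S=\langle s_1,s_2,s_3\rangle$. By Lemma~\ref{L:lift}, $G=\widehat\Delta/N$. Its periods are the numbers $2^{e_j}m_j$, so every listed surface is exceptional.

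Finally, the pair $(t,d)$ is now a similarity invariant of $\Sigma$, and it distinguishes the seven sets. An isomorphism between two listed surfaces is therefore induced by an element of $\widehat\Delta$. Such an element normalizes $N$, so the two surfaces have the same data.
\end{proof}

\begin{coro}\label{C:count}
Let $r_t(q)$ be the number of ideals of $\Z[e^{2\pi i/t}]$ of norm $q$, which is $0$ if $q$ is not an integer. With $n=g-1$, the number of exceptional points in ${\cal M}_g^1$ is
$$2r_4(\tfrac n2)+2r_4(\tfrac n6)+r_6(n)+r_6(\tfrac n2)+r_6(\tfrac n3)+r_6(\tfrac n6)+r_6(\tfrac n{10}).$$
In particular, it is $j+1$ when $g=7^j+1$, $j\geq1$, and so it is unbounded.
\end{coro}

\begin{proof}
In Theorem~\ref{T:class}, count the ideals $L$ when $d$ is even and the ideals $\frac12L$ when $d$ is odd. Since $7$ splits in the Eisenstein integers, $r_6(7^j)=j+1$.
\end{proof}

\section{Presentations}\label{S:pres}

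Fix a case in Table~\ref{Ta:seven}. Write $e=(\alpha,\beta,\mu)$ and $\gamma=\alpha+\mu$. The tiling of $\C$ lifts to a tiling of $Y$, on whose triangles $\widehat S$ acts simply transitively. Choose a triangle over $p_1p_2p_3$, and let $\sigma_j$ be the lift of $s_j$ which fixes the corresponding side. The $\sigma_j$ are involutions. The rotations $g_1=\sigma_2\sigma_3$, $g_2=\sigma_3\sigma_1$, $g_3=\sigma_1\sigma_2$ about the vertices satisfy
\begin{equation}\label{E:tri}
g_j^{m_j}=\rho^{e_j},\qquad g_1g_2g_3=1,
\end{equation}
and $\tau=\sigma_3$ inverts $g_1$ and $g_2$. Following \cite{TW}, define $c,x,y$ by
$$\begin{array}{lllll}
t=4: & c=g_2, & x=c^2g_1, & y=c^{-1}xc & (x,y\text{ lift } i,\,1),\\
t=6: & c=g_3, & x=c^{-3}g_1, & y=c^{-2}g_2 & (x,y\text{ lift } {-1},\,{-\zeta}).
\end{array}$$
Write $\varphi$ for the map $u\mapsto cuc^{-1}$.

\begin{lema}\label{L:pres}
The group $\widehat\Delta$ is generated by $x,y,c$ and the central involution $\rho$, with defining relations
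\begin{align}
t=4:&\quad c^4=1,\quad \varphi(x)=y^{-1}\rho^\alpha,\quad \varphi(y)=x,\quad [x,y]=\rho;\label{E:P4}\\
t=6:&\quad c^6=\rho^\mu,\quad \varphi(x)=y\rho^\alpha,\quad \varphi(y)=x^{-1}y\rho^\beta,\quad [x,y]=\rho^\gamma.\label{E:P6}
\end{align}
Conjugation by $\tau$ fixes $\rho$ and sends $(c,x,y)$ to
\begin{equation}\label{E:tau}
(c^{-1},\,x\rho^\alpha,\,y^{-1})\ \text{ if } t=4,\qquad
(y^{-1}c^{-1}\rho^{\alpha+\beta},\,x^{-1},\,x^{-1}y\rho^\beta)\ \text{ if } t=6.
\end{equation}
\end{lema}

\begin{proof}
Let $t=4$. The relation $g_1^2=\rho^\alpha$ reads $\varphi^2(x)=x^{-1}\rho^\alpha$, which gives $\varphi(x)$. Also $g_3=y^{-1}c$, so $\rho=g_3^4=y^{-1}x^{-1}yx$.

Let $t=6$. The relations $g_1^2=\rho^\alpha$ and $g_1g_2g_3=1$ read
$$\varphi^3(x)=x^{-1}\rho^\gamma,\qquad \varphi^2(y)=x^{-1}\rho^\mu .$$
Applying $\varphi^4$ to the second gives $y=\varphi(x)\rho^\alpha$. The relation $g_2^3=\rho^\beta$ reads $\varphi^2(y)\varphi^4(y)y=\rho^{\beta+\mu}$. Since $\varphi^3(y)=y^{-1}\rho^\gamma$, this gives $\varphi(y)=yx^{-1}\rho^{\beta+\gamma}$. Applying $\varphi$ once more gives $x^{-1}\rho^\mu=yx^{-1}y^{-1}\rho^\alpha$, that is, $[x,y]=\rho^\gamma$.

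In both cases the relations, taken modulo $\rho$, present $\Z^2\rtimes\Z_t=\Delta$. Hence they suffice.

For $t=4$, $\tau$ sends $c$ to $c^{-1}$, $x$ to $c^{-2}x^{-1}c^2=x\rho^\alpha$, and $y$ to $\varphi(x)\rho^\alpha=y^{-1}$. For $t=6$, it sends $c=(g_1g_2)^{-1}$ to $g_1^{-1}c^{-1}g_1=x^{-1}c^{-1}x$. Hence it sends $x$ to $g_1^{-1}c^3=x^{-1}$, and $y$ to $x^{-1}\varphi^{-1}(x)^{-1}x\rho^\alpha$. Substituting $\varphi^{-1}(x)=y^{-1}x\rho^{\beta+\mu}$ yields (\ref{E:tau}).
\end{proof}

We shall need $G$ when $\lambda$ is $m$ or $m(1+\zeta)$, with $m$ a positive integer. Here $\lambda\in2R$ means that $m$ is even. By Lemma~\ref{L:compl}, $G$ is obtained by adding one relation to (\ref{E:P4}) or (\ref{E:P6}). We name the resulting groups as in \cite{TW}:
\begin{equation}\label{E:groups}
\begin{array}{c|l|l}
 & \lambda=m & \lambda=m(1+\zeta)\\ \hline
t=4 & A^m_\varepsilon:\ x^m=\rho^\varepsilon & B^{2m}_{0\varepsilon}:\ (yx^{-1})^m=\rho^\varepsilon\\[1mm]
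t=6 & C^m_\varepsilon:\ y^m=\rho^\varepsilon & D^{3m}_{\varepsilon\delta}:\ (xy)^m=\rho^\delta
\end{array}
\end{equation}

For $t=4$, the values $\varepsilon=0,1$ give the two complements. Since $m$ is even and squares are central in $\widehat R$, the element $\ell=(yx^{-1})^m$ satisfies $\varphi(\ell)=\ell x^{2m}$. So $x^{2m}=1$ in $B^{2m}_{0\varepsilon}$.

For $t=6$ we have $N=\ker\nu$, with $r=c^2$, and the exponents are given modulo $2$ by
\begin{equation}\label{E:eps}
(\varepsilon,\delta)=
\begin{cases}(m/2,\,m/2)&\text{if $d$ is odd},\\ (m,0)&\text{in case 6.2},\\ (0,m)&\text{in case 6.8}.\end{cases}
\end{equation}
Indeed, if $d$ is odd then $\gamma=1$, and $\nu$ is a homomorphism on $\widehat{2R}$. We find $\nu(x^2)=\nu(y^2)=y^2x^{-2}(y^{-1}x)^2=\rho$, and so $\nu((xy)^2)=\nu(x^2y^2\rho)=\rho$. If $d$ is even, then $\nu$ is a homomorphism on the abelian group $\widehat R$, with $\nu(y)=\rho^{\beta+\mu}$ and $\nu(x)=\nu(y)\rho^\alpha$. This proves (\ref{E:eps}). It also shows that $y^{3m}=\rho^\varepsilon$ in $D^{3m}_{\varepsilon\delta}$.

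\section{Symmetries of exceptional points}\label{S:sym}

We keep the names $\sigma_j$, $\tau$, $\rho$ for the induced maps of $X=Y/N$.

\begin{thm}\label{T:main}
Let $g>5$. The symmetric exceptional points of ${\cal M}_g^1$ are those of Table~\ref{Ta:main} with $g=ka^2+1$, where $a$ is a positive integer. A row containing $\varepsilon$ gives two points, and any other row gives one. The corresponding actions are pairwise topologically inequivalent.

For each point, ${\cal A}$ acts with NEC signature $(0;+;[-];\{(k',l',m')\})$, where $[k',l',m']$ is the signature in Table~\ref{Ta:seven}. Moreover ${\cal A}=G\rtimes\langle\tau\rangle$, where $G$ is given by {\rm(\ref{E:P4})}, {\rm(\ref{E:P6})} and {\rm(\ref{E:groups})}, and the symmetry $\tau$ acts by {\rm(\ref{E:tau})}.

In cases {\rm 4.4, 4.5} and {\rm 6.2}, the symmetries with fixed points form three conjugacy classes, represented by $\sigma_1,\sigma_2,\sigma_3$. In the other cases they form two, represented by $\sigma_1,\sigma_2$. The table gives their numbers of ovals, in this order.
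\end{thm}

\begin{table}[ht]
\caption{Symmetric exceptional points ($\varepsilon,\kappa\in\{0,1\}$, $\kappa\equiv a \bmod 2$)}\label{Ta:main}
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|l|}\hline
$k$ & Case & $\lambda$ & Condition & $G$ & Ovals\\ \hline
1 & 4.4 & $a(1+\zeta)$ & $2\mid a$ & $B^{2a}_{0\varepsilon}$ & $a,\ a,\ 2$\\
  & 6.2 & $a$ & & $C^a_\kappa$ & $a,\ 2-\kappa,\ a$\\
  & 6.8 & $\frac a3(1+\zeta)$ & $3\mid a$ & $D^a_{0\kappa}$ & $2a/3,\ a$\\ \hline
2 & 4.4 & $2a$ & & $A^{2a}_\varepsilon$ & $a,\ 2a,\ 4-3\varepsilon$\\
  & 6.3 & $2a$ & & $C^{2a}_\kappa$ & $a,\ a$\\
  & 6.5 & $\frac{2a}3(1+\zeta)$ & $3\mid a$ & $D^{2a}_{\kappa\kappa}$ & $a/3,\ a$\\ \hline
3 & 4.5 & $a(1+\zeta)$ & $2\mid a$ & $B^{2a}_{0\varepsilon}$ & $a,\ 2a,\ a$\\
  & 6.2 & $a(1+\zeta)$ & & $D^{3a}_{\kappa0}$ & $a,\ 2-\kappa,\ a$\\
  & 6.8 & $a$ & & $C^a_0$ & $2a,\ a$\\ \hline
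6 & 4.5 & $2a$ & & $A^{2a}_\varepsilon$ & $a,\ 4a,\ 2a$\\
  & 6.3 & $2a(1+\zeta)$ & & $D^{6a}_{\kappa\kappa}$ & $a,\ 3a$\\
  & 6.5 & $2a$ & & $C^{2a}_\kappa$ & $a,\ a$\\ \hline
10 & 6.6 & $2a$ & & $C^{2a}_\kappa$ & $3a,\ a$\\ \hline
30 & 6.6 & $2a(1+\zeta)$ & & $D^{6a}_{\kappa\kappa}$ & $3a,\ 3a$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
{\it The surfaces and their groups.} Let $X=Y/N$ be as in Theorem~\ref{T:class}. If $X$ is symmetric, then $\bar L=L$ by Lemma~\ref{L:lift}. So $\lambda/\bar\lambda$ is a unit, and $\arg\lambda$ is a multiple of $\pi/t$. After multiplying by a unit, $\lambda=m$ or $\lambda=m(1+\zeta)$.

Conversely, for such $\lambda$, each $\sigma_j$ permutes the normal complements over $L$. If $t=6$ there is only one. If $t=4$, one of $s_1,s_2$ fixes $\lambda$. Its lift conjugates a lift $u$ of $\lambda/2\in R$ to $u$ or $u\rho$. It therefore commutes with both lifts $u^2$, $u^2\rho$ of $\lambda$, and so normalizes $N$. In either case $N$ is normal in $\widehat S$. Thus $X$ is symmetric and ${\cal A}=\widehat S/N=G\rtimes\langle\tau\rangle$. The quotient $X/{\cal A}$ is the triangle $p_1p_2p_3$ with corners of orders $2^{e_j}m_j$, which gives the NEC signature.

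The seven cases and the two forms of $\lambda$ make up the fourteen rows of the table. The genus comes from $2g-2=d|\lambda|^2$, where $|1+\zeta|^2=t/2$, and $G$ comes from (\ref{E:groups}) and (\ref{E:eps}).

A topological equivalence between two of these actions descends to a homeomorphism of spheres with three marked points. This is isotopic, relative to the marked points, to a conformal or anticonformal map, and the isotopy lifts. Since the surfaces are symmetric, they are then isomorphic, and so they have the same data by Theorem~\ref{T:class}.

\medskip\noindent
{\it The mirrors.} Let $M_j$ be the line fixed by $s_j$. A {\it period} of $M_j$ is a segment of it spanned by a shortest vector of $R$ parallel to it. The vertices met in one period, listed by orbit, are as follows.
$$\begin{array}{c|c|c|c}
 & M_1 & M_2 & M_3\\ \hline
t=4 & p_3,p_2 & p_3,p_1 & p_1,p_2\\
t=6 & p_3,p_2,p_1,p_2 & p_3,p_1 & p_3,p_2,p_1,p_2
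\end{array}$$
The fixed set of $s_j$ in $\C/L$ is the image of $M_j\cup(M_j+b/2)$, where $b$ is a shortest vector of $L$ perpendicular to $M_j$. This image is two circles if $b$ and a vector parallel to $M_j$ form a basis of $L$, and one circle otherwise. So there are two circles exactly when $t=4$ and $M_j$ is parallel to $\lambda$ or $i\lambda$. In that event $b/2\in R$, and the two circles carry the same sequence of vertices.

If $\lambda=m$, each circle consists of $m$ periods. If $\lambda=m(1+\zeta)$, it consists of $mt/2$ periods when the period has length $1$, and of $m$ periods otherwise. We obtain the total number $n_j$ of periods in the fixed set of $s_j$, and the number $b_j$ of branch points per period:
$$\begin{array}{c|c|c|c}
 & (n_j),\ \lambda=m & (n_j),\ \lambda=m(1+\zeta) & (b_j)\\ \hline
t=4 & (m,2m,2m) & (2m,2m,2m) & (1,\ \alpha+1,\ \alpha)\\
t=6 & (m,m,m) & (m,3m,m) & (\gamma+2\beta,\ \gamma,\ \gamma+2\beta)
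\end{array}$$

\medskip\noindent
{\it The ovals.} Over an unbranched point of a fixed circle, exactly one of $\sigma_j$, $\sigma_j\rho$ fixes the fibre pointwise. At a branch point these two maps have the local form $\xi\mapsto\pm\bar\xi$, where $\xi^2$ is a coordinate on the torus. They therefore exchange roles there. So on a circle containing branch points, $\sigma_j$ fixes the preimage of every second arc between them, and each such preimage is one oval. Hence
$$\sigma_j \text{ has } n_jb_j/2 \text{ ovals whenever } b_j>0 .$$
This gives every entry except those for $\sigma_3$ in case 4.4 and $\sigma_2$ in case 6.2.

In these two cases $M_j$ misses $\Sigma$. Its preimage in $Y$ is two lines, interchanged by $\rho$ and fixed pointwise by $\sigma_j$. The element $x$ is $g_2^2g_1$ or $g_3^{-3}g_1$, respectively. It is thus a product of two half-turns centred on one of these lines, and it shifts that line along itself by one period. If the image of $M_j$ in $\C/L$ has $n$ periods, it is therefore covered by two ovals when $x^n=1$ in $G$, and by one when $x^n=\rho$.
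\begin{itemize}
\item In case 6.2 there is one circle, $n=m$ or $3m$, and $x^n=\varphi^{-1}(y^n)=\rho^m$. There are $2-\kappa$ ovals.
\item In $B^{2m}_{0\varepsilon}$ there is one circle, $n=2m$, and $x^{2m}=1$. There are $2$ ovals.
\item In $A^m_\varepsilon$ there are two circles, $n=m$, and $x^m=y^m=\rho^\varepsilon$. The preimage of the second circle is the image under $y^{m/2}$ of that of the first. It is thus fixed by $y^{m/2}\tau y^{-m/2}=y^m\tau=\rho^\varepsilon\tau$. So $\tau=\sigma_3$ has $2+2$ ovals if $\varepsilon=0$, and $1+0$ if $\varepsilon=1$.
\end{itemize}

\medskip\noindent
{\it The conjugacy classes.} Say that an edge of the tiling of $X$ has type $j$ if it is opposite a vertex in the orbit of $p_j$. The group ${\cal A}$ is simply transitive on triangles, so ovals are unions of edges. It is transitive on the edges of each type, and each edge is fixed pointwise by just one symmetry. Hence every symmetry with fixed points is conjugate to some $\sigma_j$, and $\sigma_i$ is conjugate to $\sigma_j$ exactly when $\sigma_i$ fixes an edge of type $j$.

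For $t=4$, the fixed circles of $s_j$ contain only edges of type $j$, so there are three classes. For $t=6$ the same holds for $s_2$, so $\sigma_2$ is conjugate to neither $\sigma_1$ nor $\sigma_3$. Along $M_1$, the vertices $p_3,p_2,p_1,p_2,p_3$ bound edges of types $1,3,3,1$, and $\sigma_1$ fixes the edges over the first. If $e_2=0$, it also fixes those over the second. If $e_1=e_2=1$, it fixes those over the third. In both situations $\sigma_1$ is conjugate to $\sigma_3$. Only case 6.2 remains. There the exchanges occur exactly at the vertices $p_2$, so $\sigma_1$ fixes only edges of type $1$, and there are three classes.
\end{proof}

\begin{coro}
For $g>5$, the locus ${\cal M}_g^1$ has at most four symmetric exceptional points. It has exactly four when $g=6a^2+1$.
\end{coro}

\begin{proof}
The values of $k$ are square-free, so $g$ determines $k$ and $a$. Now count the points in each block of Table~\ref{Ta:main}.
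\end{proof}

\noindent{\bf Remark.} In \cite{TW} the groups $B$ are written in the generators $v=x$, $w=yx^{-1}$, and the groups $D$ in the generators $v=y$, $w=xy$. These substitutions turn our relations into the ones given there. They also turn (\ref{E:tau}) into the table in \cite{TW} for the action of $\tau$, with one exception. For the groups $D$ we obtain
$$\tau w\tau=x^{-2}y\rho^\beta=v^3w^{-2}\rho^{\alpha+\beta+\mu},$$
while the arXiv version of \cite{TW} has $v^3w^{-2}\rho^\beta$. The additional factor is necessary, since without it $\tau^2$ would send $v$ to $v\rho^{\alpha+\mu}$.

\end{document}
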